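\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\ess}{\text{\rm{ess}}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}

\begin{document}
\title[Sublattice Estimates for Discrete Schr\smash{\"o}dinger Operators]
{Sublattice Estimates for \\ Discrete Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik, Hundertmark, Killip, and Simon showed that a bounded potential on $\bbZ$ must tend to zero
if the essential spectrum of $H=H_0+V$ lies in $[-2,2]$. We deduce this in a few lines from the
Pythagorean theorem: when $\varphi$ is supported on sites of one parity, $H_0\varphi$ and $V\varphi$
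are orthogonal. The same observation gives their two-dimensional theorem, their comparison of
$H_0+V$ with $H_0+\frac14V^2$, and, in every dimension, the optimal bound on $\sup\abs{V}$ in terms
of $\|H\|$.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Given a bounded function $V:\bbZ\to\bbR$, consider the operator $H=H_0+V$ on $\ell^2(\bbZ)$, where
\begin{equation} \label{1.1}
(H_0u)(n)=u(n+1)+u(n-1).
\end{equation}
Our purpose is to give a short proof of the following result.

\begin{t1}[Damanik--Hundertmark--Killip--Simon \cite{DHKS}]
Suppose that $\sigma_{\ess}(H)\subset[-2,2]$. Then $\lim_{\abs{n}\to\infty}V(n)=0$; equivalently,
$H-H_0$ is compact.
\end{t1}

{\it Remark.} Weyl's theorem then gives $\sigma_{\ess}(H)=[-2,2]$.

\medskip

Theorem~1 grew out of an earlier rigidity statement, which our argument proves at the same time.

\begin{t2}[Killip--Simon \cite{KS}]
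The only potential for which $\sigma(H)\subset[-2,2]$ is $V=0$.
\end{t2}

The difficulty in both theorems is that $V$ has no fixed sign, so that
$\langle\varphi,V\varphi\rangle$ can be small when $V$ is not. Killip and Simon used sum rules. The
proof in \cite{DHKS} is variational. It corrects a tent function $\varphi$ to
$(1\pm\frac14FV)\varphi$, where $F$ cuts off large values of $V$, conjugates one of these two vectors
by $(-1)^n$, and adds their energies at the two edges of the spectrum. One then bounds the norms of the
corrected vectors, places them at well-separated sites, and passes to a subsequence along which the
same edge is exceeded. Alternatively, Theorem~1 can be reduced to Theorem~2 by taking limits of
translates of $V$ (see Last--Simon \cite{LS}), and Theorem~2 can be obtained from the streamlined
argument of Damanik--Killip--Simon \cite{DKS}, which again uses a pair of corrected trial functions.

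We use a single trial function, which does not depend on $V$, and we estimate $\|H\varphi\|$ in place
of $\langle\varphi,H\varphi\rangle$. If $\varphi$ is supported on the even sites, then so is
$V\varphi$, while $H_0\varphi$ is supported on the odd sites. Hence
\begin{equation} \label{1.2}
\|H\varphi\|^2=\|H_0\varphi\|^2+\|V\varphi\|^2.
\end{equation}
The sign of $V$ has disappeared. For a wide tent of height one on the even sites,
$\|H_0\varphi\|^2$ already comes arbitrarily close to $4\|\varphi\|^2$, and this leaves no room for
$V$. There is no correction term, cutoff, conjugation, subsequence, or limit operator. All that we need
from spectral theory is the functional calculus and the definition of the essential spectrum.

The identity \eqref{1.2} has several further consequences, none of which is needed for Theorem~1.
\begin{enumerate}
\item[(i)] Theorems~1 and~2 hold on $\bbZ^2$, as first shown in \cite{DHKS} (Corollary~\ref{C3.2}).
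\item[(ii)] In every dimension we find the best bound on $\sup\abs{V}$ in terms of $\|H\|$
(Theorem~\ref{T3.1} and Proposition~\ref{P3.3}). On $\bbZ$ it reads
\begin{equation} \label{1.3}
\|H\|^2\geq 2+\sqrt{4+\|V\|_\infty^4}.
\end{equation}
\item[(iii)] We recover the $V^2$ comparison theorem of \cite{DHKS} (Theorem~\ref{T4.1}).
\item[(iv)] We recover the optimal half-line bound $\abs{V(n)}\leq\sqrt{2/n}$, which Damanik and Killip
\cite{DK} proved using Verblunsky coefficients (Theorem~\ref{T4.2}).
\end{enumerate}

Several ingredients are borrowed. The idea of using both edges of the spectrum at once is due to
\cite{DHKS}, as is the use of tent functions and of the free Green function in this problem. Testing
the essential spectrum with translates goes back to Weyl. Squaring $H$ is a familiar device for the
alternating potential $V(n)=\lambda(-1)^n$, for which $H^2=H_0^2+\lambda^2$. What we add is the
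observation that the cross terms drop out for \emph{every} $V$ once the trial function is confined to
one sublattice. We do not know of an earlier use of this fact for these theorems.

Section~\ref{s2} contains the complete proof of Theorems~1 and~2. Items (i) and (ii) are treated in
Section~\ref{s3}, and items (iii) and (iv) in Section~\ref{s4}.

\section{The Sublattice Estimate and Compactness in Dimension 1} \label{s2}

The basic estimate does not depend on the dimension, so we state it on $\bbZ^\nu$. Write
$\abs{n}=\abs{n_1}+\dots+\abs{n_\nu}$ and call $n$ even or odd according to the parity of $\abs{n}$.
Let $(H_0u)(n)=\sum_{\abs{j}=1}u(n+j)$ and $H=H_0+V$, with $V$ bounded and real.

Neighboring sites have opposite parity. Thus, if $\varphi\in\ell^2(\bbZ^\nu)$ is supported on sites of
one parity, then $H_0\varphi$ and $V\varphi$ have disjoint supports. This proves \eqref{1.2} for every
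such $\varphi$.

\begin{proposition} \label{P2.1}
Let $E>0$ and suppose that $\sigma_{\ess}(H)\subset[-E,E]$. If $\varphi\in\ell^2(\bbZ^\nu)$ is
supported on the even sites, then
\begin{equation} \label{2.1}
\abs{\varphi(0)}^2\,\limsup_{\abs{n}\to\infty}V(n)^2\leq E^2\|\varphi\|^2-\|H_0\varphi\|^2.
\end{equation}
If $\sigma(H)\subset[-E,E]$, the same holds with $\sup_n$ in place of $\limsup$.
\end{proposition}

\begin{proof}
Let $K=f(H)$ with $f(x)=\max(x^2-E^2,0)$, so that $H^2\leq E^2+K$. For each $\varepsilon>0$, the part
of $\sigma(H)$ on which $f\geq\varepsilon$ consists of finitely many eigenvalues of finite
multiplicity. Hence $K$ is compact. If $\sigma(H)\subset[-E,E]$, then $K=0$.

The translate $\varphi_n=\varphi(\,\cdot-n)$ is supported on sites of one parity, and $H_0$ commutes
with translations. So, by \eqref{1.2},
\begin{align*}
\abs{\varphi(0)}^2\,V(n)^2\leq\|V\varphi_n\|^2&=\|H\varphi_n\|^2-\|H_0\varphi\|^2\\
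&\leq E^2\|\varphi\|^2-\|H_0\varphi\|^2+\langle\varphi_n,K\varphi_n\rangle.
\end{align*}
As $\abs{n}\to\infty$, we have $\varphi_n\to0$ weakly, so the last term tends to zero.
\end{proof}

\begin{proof}[Proof of Theorems 1 and 2]
For a positive integer $L$, let
\[
\varphi(2k)=\max\bigl(1-\abs{k}/L,\,0\bigr),\qquad\varphi(2k+1)=0\qquad(k\in\bbZ).
\]
Then $\varphi(0)=1$ and, by the parallelogram law,
\begin{equation} \label{2.2}
4\|\varphi\|^2-\|H_0\varphi\|^2=\sum_{m\in\bbZ}\abs{\varphi(m+1)-\varphi(m-1)}^2
=2L\cdot\frac1{L^2}=\frac2L.
\end{equation}
Proposition~\ref{P2.1} with $E=2$ gives $\limsup V(n)^2\leq2/L$ under the hypothesis of Theorem~1, and
$\sup V(n)^2\leq2/L$ under that of Theorem~2. Let $L\to\infty$.
\end{proof}

{\it Remarks.} (a) The corrected trial functions of \cite{DHKS} have a counterpart here. If
$\psi_\pm=(2\pm H)\varphi$, then
\[
\langle\psi_+,(H-2)\psi_+\rangle+\langle\psi_-,(-H-2)\psi_-\rangle
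=4\bigl(\|H\varphi\|^2-4\|\varphi\|^2\bigr).
\]
So passing to $H^2$ implicitly supplies one trial vector for each edge, each containing a term
proportional to $V\varphi$.

\smallskip
(b) The proof also covers \cite[Theorem~4.6]{DHKS}. Let $J=A+b$ be a bounded half-line Jacobi matrix
with diagonal part $b$ and off-diagonal entries $a_n>0$. Suppose that $\liminf a_n\geq1$ and
$\sigma_{\ess}(J)\subset[-2,2]$. For large $n$, the translated tent $\varphi_n$ lies in the half-line,
and $\|J\varphi_n\|^2=\|A\varphi_n\|^2+\|b\varphi_n\|^2$. Since $\varphi$ is nonnegative and finitely
supported, $\liminf\|A\varphi_n\|\geq\|H_0\varphi\|$. As before, $\limsup b_n^2\leq2/L$ for all $L$,
so $b_n\to0$.

\section{Dimension 2 and Optimal Bounds} \label{s3}

In any dimension, we may take a Green function as the trial function in \eqref{2.1}. For
$E>2\nu=\|H_0\|$, set
\begin{equation} \label{3.1}
u=(E^2-H_0^2)^{-1}\delta_0=\sum_{k=0}^\infty E^{-2k-2}H_0^{2k}\delta_0,\qquad g(E)=u(0).
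\end{equation}
The series shows that $u$ vanishes at the odd sites and is strictly positive at the even ones, and that
$g(E)>E^{-2}$. By the Fourier transform,
\begin{equation} \label{3.2}
g(E)=\int_{[-\pi,\pi]^\nu}\frac{1}{E^2-h(\theta)^2}\,\frac{d\theta}{(2\pi)^\nu},
\qquad h(\theta)=2\sum_{j=1}^\nu\cos\theta_j.
\end{equation}

\begin{theorem} \label{T3.1}
Let $\nu\geq1$ and $E>2\nu$. If $\sigma_{\ess}(H)\subset[-E,E]$, then
$\limsup_{\abs{n}\to\infty}V(n)^2\leq1/g(E)$. If $\sigma(H)\subset[-E,E]$, then
$\sup_nV(n)^2\leq1/g(E)$.
\end{theorem}

\begin{proof}
Take $\varphi=u$ in Proposition~\ref{P2.1}. Then $\abs{\varphi(0)}^2=g(E)^2$, and the right side of
\eqref{2.1} is $\langle u,(E^2-H_0^2)u\rangle=\langle u,\delta_0\rangle=g(E)$.
\end{proof}

\begin{corollary}[{\cite[Theorems~4.1 and~4.5]{DHKS}}] \label{C3.2}
Let $\nu\leq2$. Then $\sigma_{\ess}(H)\subset[-2\nu,2\nu]$ implies that $V(n)\to0$ as
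$\abs{n}\to\infty$, and $\sigma(H)\subset[-2\nu,2\nu]$ implies that $V=0$.
\end{corollary}

\begin{proof}
Theorem~\ref{T3.1} applies for every $E>2\nu$. We have
\[
0\leq4\nu^2-h(\theta)^2\leq4\nu\bigl(2\nu-h(\theta)\bigr)\leq4\nu(\theta_1^2+\dots+\theta_\nu^2),
\]
and the reciprocal of the right side is not integrable near $0$ when $\nu\leq2$. By \eqref{3.2} and
monotone convergence, $g(E)\to\infty$ as $E\downarrow2\nu$.
\end{proof}

Both conclusions fail for $\nu\geq3$; see \cite[Theorem~4.2]{DHKS}. We show next that the second bound
in Theorem~\ref{T3.1} is attained in every dimension.

\begin{proposition} \label{P3.3}
For each $\nu\geq1$ and $E>2\nu$, there is a potential supported in $\{\abs{n}\leq1\}$ with
$V(0)^2=1/g(E)$ and $\|H\|=E$.
\end{proposition}

\begin{proof}
Write $g=g(E)$ and $a=g^{-1/2}$, so that $a<E$. The function $w=H_0u$ vanishes at the even sites and is
strictly positive at the odd ones. Put $V(0)=a$, put $V(n)=-ag/w(n)$ for $\abs{n}=1$, and put $V(n)=0$
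otherwise. Then $Hu=w+ag\delta_0$ and $Vw=-agH_0\delta_0$, so
\[
H^2u=H_0w+Vw+agH_0\delta_0+a^2g\delta_0=H_0^2u+\delta_0=E^2u.
\]
Hence $\psi_\pm=Eu\pm Hu$ obey $H\psi_\pm=\pm E\psi_\pm$. Let $U$ denote multiplication by
$(-1)^{\abs{n}}$, so that $UHU=-(H_0-V)$. The functions
\[
\psi_+=Eu+w+ag\delta_0,\qquad U\psi_-=Eu+w-ag\delta_0
\]
are strictly positive, the second because $a<E$. They are eigenfunctions with eigenvalue $E$ of $H_0+V$
and $H_0-V$, respectively.

It remains to apply the usual Schur test. Suppose that $W$ is bounded, $\psi>0$, and
$(H_0+W)\psi=E\psi$. For finitely supported $f$, summing
\[
2\abs{f(n)f(m)}\leq\frac{\psi(m)}{\psi(n)}\abs{f(n)}^2+\frac{\psi(n)}{\psi(m)}\abs{f(m)}^2
\]
over unordered pairs of neighbors gives $\langle f,H_0f\rangle\leq\langle f,(E-W)f\rangle$. Thus
$H_0\pm V\leq E$, that is, $-E\leq H\leq E$. Since $E$ is an eigenvalue, $\|H\|=E$.
\end{proof}

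{\it Remark.} For $\nu=1$, the integral \eqref{3.2} gives $1/g(E)=E\sqrt{E^2-4}$. If $V\neq0$, then
$\|H\|>2$ by Theorem~2, and Theorem~\ref{T3.1} with $E=\|H\|$ is exactly \eqref{1.3}. By
Proposition~\ref{P3.3}, equality in \eqref{1.3} occurs for every value of $\|V\|_\infty$.

\section{Bound States: Comparison with $V^2$ and the Half-Line} \label{s4}

Applying \eqref{1.2} on both sublattices gives the comparison theorem \cite[Theorem~3.1]{DHKS}. Here a
bound state means an eigenvalue outside $[-2\nu,2\nu]$, counted with multiplicity.

\begin{theorem} \label{T4.1}
Let $\nu\geq1$ and suppose that $V(n)\to0$ as $\abs{n}\to\infty$. If $H_0+V$ has $N<\infty$ bound
states, then $H_0+\frac1{4\nu}V^2$ has at most $2N$. In particular, when the latter operator has a bound
state, so does the former, and when the latter has infinitely many, so does the former.
\end{theorem}

\begin{proof}
By Weyl's theorem, both operators have essential spectrum $[-2\nu,2\nu]$. Write
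$\varphi=\varphi_{\rm e}+\varphi_{\rm o}$ for the splitting of $\varphi$ between the even and the odd
sites. Require both pieces to be orthogonal to the $N$ eigenvectors belonging to the bound states of
$H$. This defines a subspace of codimension at most $2N$, on which
\begin{align*}
4\nu^2\|\varphi\|^2\geq\|H\varphi_{\rm e}\|^2+\|H\varphi_{\rm o}\|^2
&=\|H_0\varphi\|^2+\|V\varphi\|^2\\
&\geq\langle\varphi,(4\nu H_0-4\nu^2+V^2)\varphi\rangle.
\end{align*}
The equality uses \eqref{1.2} together with $H_0\varphi_{\rm e}\perp H_0\varphi_{\rm o}$ and
$V\varphi_{\rm e}\perp V\varphi_{\rm o}$. The last step uses $(H_0-2\nu)^2\geq0$. Thus
$\langle\varphi,(H_0+\frac1{4\nu}V^2)\varphi\rangle\leq2\nu\|\varphi\|^2$ on this subspace, and by the
min-max principle there are at most $2N$ eigenvalues above $2\nu$. There are none below $-2\nu$,
because $V^2\geq0$.
\end{proof}

Finally, let $J_0$ be the operator \eqref{1.1} on $\ell^2(\{1,2,\dots\})$, with the convention that
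functions vanish at $0$.

\begin{theorem}[Damanik--Killip \cite{DK}] \label{T4.2}
If $\sigma(J_0+V)\subset[-2,2]$, then $\abs{V(n)}\leq\sqrt{2/n}$ for all $n\geq1$.
\end{theorem}

\begin{proof}
The identity \eqref{1.2} holds equally for $J_0+V$. So, for $\varphi$ supported on sites of the same
parity as $n$, the parallelogram law gives
\begin{equation} \label{4.1}
\|V\varphi\|^2\leq4\|\varphi\|^2-\|J_0\varphi\|^2
=2\abs{\varphi(1)}^2+\sum_{m=1}^\infty\abs{\varphi(m+1)-\varphi(m-1)}^2.
\end{equation}
On those sites, let $\varphi(m)=m/n$ for $m\leq n$ and $\varphi(n+2k)=\max(1-k/L,0)$ for $k\geq0$. The
terms with $m\geq n$ sum to $1/L$. The remaining part of the right side of \eqref{4.1} equals
$\frac n2\cdot\frac4{n^2}$ if $n$ is even, and $\frac2{n^2}+\frac{n-1}2\cdot\frac4{n^2}$ if $n$ is odd.
In both cases this is $2/n$. Since $\varphi(n)=1$, we get $V(n)^2\leq2/n+1/L$ for every $L$.
\end{proof}

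{\it Remark.} Damanik and Killip also show that, for each $n$, some potential attains this bound.

\begin{thebibliography}{9}

\bibitem{DHKS} D.~Damanik, D.~Hundertmark, R.~Killip, and B.~Simon,
\textit{Variational estimates for discrete Schr\"odinger operators with potentials of indefinite sign},
Comm. Math. Phys. \textbf{238} (2003), 545--562; arXiv:math-ph/0211015.

\bibitem{DK} D.~Damanik and R.~Killip,
\textit{Half-line Schr\"odinger operators with no bound states},
Acta Math. \textbf{193} (2004), 31--72; arXiv:math-ph/0303001.

\bibitem{DKS} D.~Damanik, R.~Killip, and B.~Simon,
\textit{Schr\"odinger operators with few bound states},
Comm. Math. Phys. \textbf{258} (2005), 741--750; arXiv:math-ph/0409074.

\bibitem{KS} R.~Killip and B.~Simon,
\textit{Sum rules for Jacobi matrices and their applications to spectral theory},
Ann. of Math. (2) \textbf{158} (2003), 253--321.

\bibitem{LS} Y.~Last and B.~Simon,
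\textit{The essential spectrum of Schr\"odinger, Jacobi, and CMV operators},
J. Anal. Math. \textbf{98} (2006), 183--220.

\end{thebibliography}

\end{document}
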